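\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\SS{\mathbb S}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\BG{\bar\Gamma}
\def\group{\mathrm{Sym}(\BG)}
\def\Gt{\tilde G_t}
\def\qi{\mathbf i}
\def\qj{\mathbf j}
\def\qk{\mathbf k}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Fluxes, quaternions and degeneracies]{Fluxes, quaternions and degeneracies: a short proof that symmetry forces all level crossings of the PDG and honeycomb wire networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self--contained proof of the theorem of Kaufmann, Khlebnikov and Wehefritz--Kaufmann that enhanced graph symmetries account for every degenerate eigenvalue of the primitive, diamond, Gyroid and honeycomb networks. For the Gyroid, five $3\times3$ minors show that a degeneracy makes the fluxes through the faces of a tetrahedron equal. This locates the degenerate points and produces their symmetry in one step. At the Dirac points the Hamiltonian is, up to a phase and a gauge transformation, right multiplication by a quaternion, and the binary tetrahedral group and its representations can be read off. In all four networks every eigenspace is irreducible.
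\end{abstract}

\maketitle

\section{Introduction}

We consider the tight--binding Hamiltonians of the P (primitive), D (diamond), G (Gyroid) and honeycomb wire networks in zero magnetic field. Each is a family of Hermitian matrices $H(t)$ over a torus $T^n$, built from a finite graph $\BG$. The automorphisms of $\BG$ act on the torus, and the stabilizer of $t$ has a projective representation that commutes with $H(t)$. The main result of \cite{sym} says that these \emph{enhanced symmetries} force all the degeneracies of the four families. For the Gyroid it also lists the points, their stabilizers, the central extensions and the irreducible constituents \cite[Theorem 4.1 and Table 2]{sym}.

The proof in \cite{sym} obtains the projective representations from a groupoid of re--gaugings and its 2--cocycle. It then computes matrices for generators, rescales them, and decomposes the result with character tables. That no degeneracy has been missed is taken from a second paper \cite{sing}, which uses the unfolding of the $A_3$ singularity. The theorem follows by comparing the two lists.

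We argue in the opposite direction: we start from a degenerate eigenvalue and derive the symmetry. There are four steps.

(1) The enhanced symmetry group is the stabilizer of a weight function in a semidirect product. It comes with its representation, and there is no cocycle identity to verify (\S\ref{sympar}).

(2) For the Gyroid, a degenerate eigenvalue $\lambda$ makes all $3\times3$ minors of $H(t)-\lambda$ vanish. The principal minors say that the four fluxes have the same real part, and one further minor says that they are equal (Proposition \ref{minorprop}). This replaces the use of \cite{sing}.

(3) When the fluxes are equal, $H(t)$ is gauge equivalent to a multiple either of the adjacency matrix of the tetrahedron or of right multiplication by $\qi+\qj+\qk$ on the quaternions. The symmetries of both are explicit (\S\S\ref{realpar}, \ref{quatpar}). This replaces the cocycle and character calculations.

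(4) For D and the honeycomb, a degeneracy makes the edge weights the corners of a rectangle or of an equilateral triangle. A rotation and a reflection of this figure act irreducibly (\S\ref{dipolepar}). This gives a little more than \cite{sym}, where Abelian subgroups are combined with the particular form of $H(t)$.

Only linear algebra and Schur's lemma are needed, and no result of \cite{sym} or \cite{sing} is assumed. The noncommutative constructions of \cite{sym} and the local shape of the crossings, determined in \cite{sing}, are separate from this theorem and are not treated.

Several ingredients are known. Re--gauging along a spanning tree is used in \cite{sym} and developed further in \cite{proj}. It is the switching of gain graphs \cite{Zas,Reff}, and step (1) is the usual way of lifting the automorphisms of a switching class; compare \cite{BC} for tournaments. The Gyroid family appears in a different setting in \cite{Avron}, where the crossings were located numerically. The representations at the crossings have also been identified in the language of space groups \cite{Manes,Tsu,YTW}. The degenerate locus for D was computed in \cite{wire}, and the use of a rotation together with a reflection is familiar for graphene, see e.g.\ \cite{BerCom}. The quaternionic model of the binary tetrahedral group is classical \cite{CS}. Our contribution is the proof, chiefly steps (2) and (3), which we have not seen used for this problem.

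\section{General setup}

\subsection{Weights and Hamiltonians}
Let $\BG$ be a finite connected graph with vertex set $V$. Loops and multiple edges are allowed. Each edge has two orientations $e$ and $\bar e$. A \emph{weight function} $w$ assigns an element of $U(1)$ to each oriented edge, subject to $w(\bar e)=\overline{w(e)}$. Its Hamiltonian is the Hermitian matrix on $\C^V$ with entries
\[
H(w)_{uv}=\sum_{e:u\to v}w(e).
\]
A \emph{gauge transformation} $d\in U(1)^V$ acts by
\[
(d\cdot w)(e)=d_u\,w(e)\,\bar d_v\qquad\text{for } e:u\to v .
\]

\subsection{The torus}\label{toruspar}
Fix a rooted spanning tree $\tau$, and orient each of the $n$ edges outside $\tau$. The weight $d\cdot w$ equals $1$ on $\tau$ exactly when $d_v=d_uw(e)$ for every tree edge $e:u\to v$. Working outward from the root, we see that such a $d$ exists and is unique up to a constant factor. Constants act trivially. Hence every gauge class contains exactly one weight function that equals $1$ on $\tau$.

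The values on the other edges therefore identify the set of gauge classes with $T^n=U(1)^n$. We write $w_t$ for the representative of $t\in T^n$ and put $H(t)=H(w_t)$. This is the family attached in \cite{sym} to a commutative, toric non--degenerate weighted graph. We call $t$ \emph{degenerate} if $H(t)$ has a multiple eigenvalue.

\subsection{The four networks}
The P graph has one vertex and three loops. The D and honeycomb graphs have two vertices, joined by four and by three edges respectively. Their Hamiltonians are
\begin{equation}\label{dipoleeq}
H=\begin{pmatrix}0&s\\ \bar s&0\end{pmatrix},\qquad s=1+a+b+c\quad\text{resp.}\quad s=1+a+b .
\end{equation}
The G graph is the complete graph on $\{1,2,3,4\}$. Taking for $\tau$ the star with root $1$, we have
\begin{equation}\label{gyroideq}
H(a,b,c)=\begin{pmatrix}
0&1&1&1\\ 1&0&a&\bar b\\ 1&\bar a&0&c\\ 1&b&\bar c&0
\end{pmatrix}.
\end{equation}
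Our coordinates $a,b,c$ lie in $U(1)$. Thus $(i,i,i)$ is the point with angles $(\frac\pi2,\frac\pi2,\frac\pi2)$.

\section{Symmetries}\label{sympar}

\subsection{Automorphisms and gauge transformations}
An element $g$ of the automorphism group $\group$ permutes the vertices and the oriented edges, respecting incidence and reversal. It acts on weights by $(g\cdot w)(e)=w(g^{-1}e)$, and on $\C^V$ by the permutation matrix $P_g$. Together with the gauge transformations this gives an action $(d,g)\cdot w=d\cdot(g\cdot w)$ of
\[
K=U(1)^V\rtimes\group .
\]
The matrices $M(d,g)=\diag(d)P_g$ form a unitary representation of $K$, and comparing entries shows that
\begin{equation}\label{equiveq}
H(k\cdot w)=M(k)H(w)M(k)^*\qquad(k\in K).
\end{equation}
The \emph{enhanced symmetry group} $\Gt$ of $t\in T^n$ is the stabilizer of $w_t$ in $K$. It acts on $\C^V$ through $M$.

\subsection{The projective representation}
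The following is the general lifting theorem \cite[Proposition 3.14, Theorem 3.15]{sym}.

\begin{thm}\label{liftthm}
The group $\group$ acts by automorphisms on $T^n$, and hence on the algebra $C(T^n)$. The matrices $H(gt)$ and $H(t)$ are unitarily equivalent. If $G_t$ denotes the stabilizer of $t$, there is a central extension
\begin{equation}\label{exteq}
1\to U(1)\to\Gt\to G_t\to1 .
\end{equation}
The group $\Gt$ commutes with $H(t)$, and $U(1)$ acts by scalars. Thus $G_t$ has a projective representation commuting with $H(t)$.
\end{thm}

\begin{proof}
As $U(1)^V$ is normal in $K$, the quotient $\group$ acts on the gauge classes. By \S\ref{toruspar}, the coordinates of $gt$ are Laurent monomials in those of $t$, so $g$ acts by an automorphism of the torus. The assertions about $H$ follow from \eqref{equiveq}.

An element $g$ fixes $t$ precisely when $(d,g)$ fixes $w_t$ for some $d$. So $\Gt$ maps onto $G_t$. The kernel consists of the $d$ with $d_u=d_v$ along every edge. Since $\BG$ is connected, these are the constants, which are central and act by scalars.
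\end{proof}

For $g\in G_t$ we write $\rho_t(g)=M(d,g)$, where $(d,g)\in\Gt$ is the lift with $d=1$ at the root.

\begin{rmk}
In \cite{sym} one moves $\tau$ by an automorphism $\phi$, re--gauges the weights to be $1$ on $\phi(\tau)$, and reads off the weight of $\phi(e)$. The result is our representative of the class of $\phi^{-1}\cdot w_t$. So the stabilizers are the same. The matrices used there are also products of a re--gauging and a permutation, and by \eqref{exteq} such lifts are unique up to scalars.
\end{rmk}

\section{Results and proofs for the wire networks}

\begin{thm}\label{mainthm}
Let $\BG$ be the P, D, G or honeycomb graph.
\begin{enumerate}
\item For every $t$, each eigenspace of $H(t)$ is an irreducible representation of $\Gt$. If $t$ is degenerate, distinct eigenspaces are inequivalent.
\item For G, a point $t$ is degenerate if and only if $G_t$ is non--Abelian. There are four such points. Their stabilizers, extensions, irreducible constituents and eigenvalues are those of Table \ref{gtable}.
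\item For P no point is degenerate. For D the degenerate points form the three circles
\[
\{a=-1,\ b=-c\},\quad\{b=-1,\ a=-c\},\quad\{c=-1,\ a=-b\}.
\]
For the honeycomb they are $(\omega,\bar\omega)$ and $(\bar\omega,\omega)$, where $\omega=e^{2\pi i/3}$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\begin{tabular}{lllll}
$(a,b,c)$&$G_t$&Extension&Dimensions&Eigenvalues\\
\hline
$(1,1,1)$&$\SS_4$&trivial cocycle&$1,\ 3$&$3,\ -1$\\
$(-1,-1,-1)$&$\SS_4$&trivializable cocycle&$1,\ 3$&$-3,\ 1$\\
$\pm(i,i,i)$&$A_4$&non--trivial, $2A_4$&$2,\ 2$&$\sqrt3,\ -\sqrt3$\\
\hline
\end{tabular}
\medskip
\caption{The degenerate points of the Gyroid. The eigenvalues are listed in the same order as the irreducible constituents.}\label{gtable}
\end{table}

Part (1) is the precise sense in which symmetry forces the degeneracies. A degenerate $t$ must be fixed by a non--trivial graph automorphism, since otherwise $\Gt$ would act by scalars. Moreover, by Schur's lemma, \emph{every} matrix commuting with $\Gt$ at such a point is scalar on each eigenspace of $H(t)$.

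One--dimensional representations are irreducible, so (1) needs proof only at degenerate points. We take the graphs in turn.

\subsection{Gyroid}
Here $\group=\SS_4$, the representation $M$ identifies $K$ with the group of all unitary monomial $4\times4$ matrices, and $H(w)$ determines $w$. By \eqref{equiveq}, $\Gt$ is therefore \emph{the group of all unitary monomial matrices that commute with $H(t)$}.

\subsubsection{Fluxes and stabilizers}\label{fluxpar}
View $\BG$ as the edge graph of an oriented tetrahedron. The faces opposite $1,2,3,4$ have the boundary cycles $243$, $134$, $142$, $123$. Let the \emph{flux} $f_j$ be the product of the weights around the $j$--th face. From \eqref{gyroideq},
\[
(f_1,f_2,f_3,f_4)=(\overline{abc},\,c,\,b,\,a).
\]
The fluxes are gauge invariant, determine $t$, and have product $1$. Even permutations preserve the orientation of the tetrahedron and odd ones reverse it, so
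\begin{equation}\label{fluxeq}
f_{g(j)}(gt)=f_j(t)^{\sgn g}.
\end{equation}
The four fluxes are equal exactly at the points
\[
t_\zeta=(\zeta,\zeta,\zeta),\qquad \zeta^4=1 .
\]
By \eqref{fluxeq}, the stabilizer of $t_\zeta$ is $\SS_4$ for $\zeta=\pm1$ and $A_4$ for $\zeta=\pm i$.

No other point has a non--Abelian stabilizer. Indeed, a non--Abelian subgroup of $\SS_4$ either contains the three double transpositions or is the $\SS_3$ fixing a vertex. In the first case \eqref{fluxeq} makes all fluxes of a fixed point equal. In the second it makes three of them equal and real, and the fourth agrees with them because the product is $1$.

\subsubsection{Degeneracy implies symmetry}

\begin{prop}\label{minorprop}
If $t$ is degenerate, then its four fluxes are equal.
\end{prop}

\begin{proof}
Let $\lambda\in\R$ be a multiple eigenvalue. Then $H(t)-\lambda$ has rank at most $2$, so its $3\times3$ minors vanish. Deleting row and column $j$ gives
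\[
-\lambda^3+3\lambda+2\re f_j=0 .
\]
The fluxes thus have the same real part, so any two are equal or conjugate. In particular two of $a,b,c$ coincide. The permutation $(234)$ permutes $a,b,c$ cyclically and preserves the spectrum, so we may assume $a=b$.

Now $c=a$ or $c=\bar a$. If $c=\bar a$, delete row $1$ and column $2$ of $H(t)-\lambda$. Subtracting the top row from the other two, we find
\[
0=\begin{vmatrix}1&a&\bar a\\ 1&-\lambda&\bar a\\ 1&a&-\lambda\end{vmatrix}
=(\lambda+a)(\lambda+\bar a)=|\lambda+a|^2 .
\]
Then $a$ is real, and again $c=a$. Hence $a=b=c$. Finally $f_1=\bar a^3$ equals $a$ or $\bar a$. Either case gives $a^4=1$, that is, $f_1=a$.
\end{proof}

It remains to examine the points $t_\zeta$. Put
\[
\Delta=\diag(\bar\zeta,1,1,1),\qquad H'=\Delta H(t_\zeta)\Delta^* .
\]
Conjugation by $\Delta$ preserves monomial matrices and their underlying permutations, so we may work with $H'$.

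\subsubsection{The points $\pm(1,1,1)$}\label{realpar}
For $\zeta=\pm1$ we have $H'=\zeta(J-I)$, where $J$ is the all--ones matrix. It commutes with every $P_g$, so \eqref{exteq} splits. For $\zeta=1$ we get $\rho_t(g)=P_g$, and the cocycle is trivial. For $\zeta=-1$ we get $\rho_t(g)=\pm\Delta^*P_g\Delta$, with the minus sign exactly when $g$ moves the root, and the cocycle is the coboundary of this sign.

The eigenspaces of $H'$ are the line through $(1,1,1,1)$, with eigenvalue $3\zeta$, and its orthogonal complement, with eigenvalue $-\zeta$. They are the trivial and the standard irreducible representation of $\SS_4$.

\subsubsection{The points $\pm(i,i,i)$}\label{quatpar}
For $\zeta=\pm i$ we have $\bar\zeta=-\zeta$, and so
\[
H'=\zeta R,\qquad
R=\begin{pmatrix}0&-1&-1&-1\\ 1&0&1&-1\\ 1&-1&0&1\\ 1&1&-1&0\end{pmatrix}.
\]
Label the vertices by the quaternions $1,\qi,\qj,\qk$, so that $\C^4=\HH\otimes_\R\C$. The scalar $i$ is not to be confused with $\qi$. The columns of $R$ are $u,\ \qi u,\ \qj u,\ \qk u$, where $u=\qi+\qj+\qk$. In other words,
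\[
Rx=xu .
\]
Since $u^2=-3$ and $R$ has trace zero, $R$ has two eigenspaces $E_\pm$ of dimension $2$, with eigenvalues $\pm i\sqrt3$. Hence $H'$ has the double eigenvalues $\sqrt3$ and $-\sqrt3$.

\emph{The group.} Let $Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ and $h=\frac12(-1+u)$. Then $h^3=1$, and conjugation by $h$ sends $\qi\mapsto\qk\mapsto\qj\mapsto\qi$. The $24$ quaternions $qh^m$ with $q\in Q$ form the binary tetrahedral group $2A_4=Q\rtimes\langle h\rangle$. Since $qh^m\mapsto h^m$ is a homomorphism,
\begin{equation}\label{pieq}
\pi(qh^m)\,x=q\,h^m\,x\,h^{-m}
\end{equation}
defines a representation of $2A_4$. It commutes with $R$, because $h$ commutes with $u$. It preserves the set $Q$, so its matrices are signed permutation matrices. They are therefore enhanced symmetries.

On the vertices, $Q$ induces the Klein four group and $h$ induces a $3$--cycle. Thus $2A_4$ maps onto $G_t=A_4$ with kernel $\{\pm1\}$, and $\pi(-1)=-I$. This shows that \eqref{exteq} is obtained from the double cover $2A_4\to A_4$ by the inclusion $\{\pm1\}\subset U(1)$. It does not split: the commuting permutations $(12)(34)$ and $(13)(24)$ have the anticommuting lifts $\pi(\qi)$ and $\pi(\qj)$, and scalar factors cannot change this.

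\emph{The constituents.} Invertible anticommuting operators have no common eigenvector, so the planes $E_\pm$ are irreducible. Each is a two--dimensional left ideal of $\HH\otimes_\R\C\simeq M_2(\C)$. Left multiplication on it is therefore the defining representation $S$ of $2A_4\subset SU(2)$. Right multiplication by $h^{-1}=\frac12(-1-u)$ acts on $E_\pm$ as the scalar $\omega^{\mp1}$. So \eqref{pieq} reads
\[
E_\pm\simeq S\otimes\varepsilon^{\mp1},\qquad\text{where }\varepsilon(qh^m)=\omega^m .
\]
The traces of $h$ on $E_+$ and $E_-$ are $-\bar\omega$ and $-\omega$, so the two are inequivalent. They are the pair of representations called $\chi_5,\chi_6$ in \cite{sym}.

This proves (2), and (1) for the Gyroid.

\subsection{The P case}
The Hamiltonian is a $1\times1$ matrix, so no point is degenerate.

\subsection{The D and honeycomb cases}\label{dipolepar}
Let $z_1=1,z_2,\dots,z_m$ be the weights of the edges from the first vertex to the second, where $m=4$ or $3$. The group $\group=\SS_m\times\Z/2\Z$ permutes the edges and exchanges the vertices.

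\begin{lem}\label{polylem}
Suppose that the multiset $\{z_j\}$ is invariant under a rotation $z\mapsto\mu z$ with $\mu\neq1$, and under a reflection $z\mapsto\nu\bar z$. Then $\Gt$ acts irreducibly on $\C^2$.
\end{lem}

\begin{proof}
The gauge transformation $(\mu,1)$ replaces each $z_j$ by $\mu z_j$. The exchange of the vertices followed by $(\nu,1)$ replaces each $z_j$ by $\nu\bar z_j$. By hypothesis, a permutation of the edges restores $w_t$ in either case. Edge permutations act trivially on $\C^2$, so $M(\Gt)$ contains
\[
\begin{pmatrix}\mu&0\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&\nu\\1&0\end{pmatrix}.
\]
The only lines preserved by the first matrix are the two axes, and the second matrix exchanges them.
\end{proof}

The eigenvalues of \eqref{dipoleeq} are $\pm|s|$. Hence $t$ is degenerate exactly when $s=\sum z_j=0$, and then the only eigenspace is $\C^2$. Because $|z_j|=1$, the elementary symmetric functions of the weights satisfy $e_{m-1}=e_m\bar e_1$. So $s=0$ implies $e_1=e_{m-1}=0$. We apply this to the polynomial $p(z)=\prod_j(z-z_j)$, which has the root $1$.

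For the honeycomb we get $p(z)=z^3-1$. The weights are $\{1,\omega,\bar\omega\}$, which gives the two points in (3). Lemma \ref{polylem} applies with $\mu=\omega$ and $\nu=1$.

For D the polynomial $p$ is even. The weights are $\{1,-1,y,-y\}$ for some $y\in U(1)$, which gives the three circles in (3). Lemma \ref{polylem} applies with $\mu=-1$ and $\nu=y$.

Conversely, these weights sum to zero. The proof of Theorem \ref{mainthm} is complete.\qed

\begin{rmk}
The rotations come from a $3$--cycle and a double transposition of the edges. They are the Abelian symmetries used in \cite{sym}, and the super--selection rule found there is the equation $\mu s=s$.
\end{rmk}

\section{Conclusion}
In these networks the equations for a multiple eigenvalue already say that the weights are symmetric up to gauge. They give equal fluxes for the Gyroid, a rectangle for D and an equilateral triangle for the honeycomb. This is why the analytic classification of \cite{sing} and the group--theoretic one of \cite{sym} agree.

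The agreement depends on the graphs being small. For two vertices joined by five edges, the degenerate points are the equilateral planar pentagons up to rotation. They form a two--parameter family, and a general member is fixed by no non--trivial graph automorphism. It would be interesting to know for which graphs every eigenspace of every $H(t)$ is irreducible.

\end{document}
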